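\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Scal}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\fdot}{\,\cdot\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The moment formula for infinite dimensional polynomial processes: when it holds and how it fails}
\author{Claude}
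\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moment formula for polynomial processes on a Banach space was proved by Cuchiero and Svaluto-Ferro under a true martingale and an integrability hypothesis. We show that, in every degree $k\geq2$, both follow from the existence of weak moments. If the dual ODE is well posed, the existence of weak moments of all orders is also necessary, and for regular processes it reduces to a positivity property of the dual semigroup. We obtain moment formulas without a priori moment bounds on Hilbert spaces, on cones of measures and, in the absence of state constraints, on arbitrary Banach spaces. An unconditional formula, as known in finite dimensions, does not hold: we construct a polynomial process on $\ell^1\oplus c_0$ whose dual operators are all bounded, and which has a bounded coordinate with the wrong expectation.
\end{abstract}

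\section{Introduction}

A finite dimensional polynomial process has moments of all orders, and they are obtained by solving a linear ODE. This \emph{moment formula} requires nothing beyond the martingale problem (\cite{CKT,FL}), because a power of the Euclidean norm is a polynomial and serves as a Lyapunov function.

\cite{CS} extended the theory to an arbitrary Banach space $B$. Their main result, Theorem~3.4, derives the formula from a solution of the dual ODE and two probabilistic hypotheses: certain local martingales have to be true martingales, and a double integral of expectations has to be finite. To check these they assume $\E[\sup_{t\le T}\|\lambda_t\|^k]<\infty$ for all $k$, or the existence of suitable cylindrical Lyapunov polynomials. The latter route is open for measure-valued diffusions whose total mass is constant or cylindrical (\cite{CLS,CGPS}). The formulas for signature SDEs and holomorphic jump-diffusions in \cite{CST} and \cite{CPS} again rest on integrability conditions, while in \cite{BDK} integrability is part of the definition of a polynomial process.

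The goal of this paper is to determine what is really needed. Our results are the following.
\begin{enumerate}
\item In degree $k\geq2$ both probabilistic hypotheses hold as soon as polynomials of the process are integrable with respect to $dt\otimes d\mathbb P$ (Theorem~\ref{main}). No supremum in time, moment of the norm or moment of higher order is required. For $k=1$ this is false.
\item If the dual ODE is well posed, the moment formula holds \emph{if and only if} these weak moments exist (Corollary~\ref{iff}). For regular processes, for instance continuous ones, this becomes a property of the generator: the dual semigroup has to be nonnegative on squares (Theorem~\ref{pos}).
\item Regular processes satisfy the formula when the dual semigroups are quasi-contractive on a Hilbert space or on a cone of measures (Theorem~\ref{contr}). The same is true on any Banach space for bounded operators of L\'evy type without state constraints (Proposition~\ref{free}).
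\item One would like well-posedness of the dual ODE alone to be enough. We disprove this, even for bounded dual operators and a finite dimensional dual solution (Theorem~\ref{counter}).
\end{enumerate}
The closest earlier counterexamples that we know are those of \cite{KK}, where a finite dimensional polynomial generator fails to determine the law. There the moments are still determined. In our example the first moment is not.

Section~\ref{sec2} recalls the setting, Section~\ref{sec3} contains the moment formulas, and Section~\ref{sec4} the applications and the counterexample. The counterexample process is constructed in the appendix.

\subsection{Notation and basic definitions}

Let $B$ be a real Banach space and fix crossnorms on its symmetric tensor powers. We write $P_k$ for the space of polynomials $p(y)=\sum_{j\le k}\langle a_j,y^{\otimes j}\rangle$ with $a_j\in(B^{\otimes j})^*$, and $P:=\bigcup_kP_k$. The coefficients are unique (\cite[Lemma~A.1]{CS}), so we identify $p$ with its coefficient vector and set $\|p\|:=\sum_j\|a_j\|_{*j}$. Then $P_k$ is a Banach space and $|p(y)|\le\|p\|(1+\|y\|)^k$. We assume that multiplication $P_k\times P_l\to P_{k+l}$ is continuous, as it is for the usual crossnorms. For the projective crossnorm, $P_k$ consists of all continuous polynomials of degree at most $k$, and its norm is equivalent to the supremum over the unit ball.

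For a subspace $D\subseteq B^*$ let $P^D_k$ be the span of $\langle a,\fdot\rangle^j$ for $a\in D$ and $0\le j\le k$, and set $P^D:=\bigcup_kP^D_k$. The closure of $P_k^D$ in $P_k$ is denoted by $\Acal_k$.

\section{Polynomial operators and polynomial processes}\label{sec2}

The notions in this section are those of \cite{CS}. Fix $\Scal\subseteq B$ and a linear operator $L:P^D\to P$. A \emph{$k$-th dual operator} is a linear map $L_k:P^D_k\to P_k$ with $L_kp=Lp$ on $\Scal$, and $L$ is \emph{$\Scal$-polynomial} if there is one for each $k$. We fix such operators, assume that they are closable, and denote their closures again by $L_k$, with domain $\Dcal(L_k)$.

A \emph{polynomial process} is an $\Scal$-valued process $(\lambda_t)_{t\ge0}$, starting at some $y_0\in\Scal$, such that
\[
N^p_t:=p(\lambda_t)-p(y_0)-\int_0^tLp(\lambda_s)\,ds
\]
is a c\`adl\`ag local martingale for each $p\in P^D$. The filtration $(\Fcal_t)_{t\geq0}$ satisfies the usual conditions, and $q(\lambda)$ is taken to be progressively measurable for $q\in P$. For $p\in\Dcal(L_k)$ we define $N^p$ with $L_kp$ in place of $Lp$.

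\begin{definition}\label{sol}
A \emph{solution of the dual ODE} of degree $k$ is a map $u:[0,T]\to\Dcal(L_k)$ such that $s\mapsto L_ku_s$ is Bochner integrable and $u_s=u_0+\int_0^sL_ku_r\,dr$ on $\Scal$ for all $s\le T$.
\end{definition}

Apart from strong measurability, this is the solution concept of \cite{CS} together with the deterministic bound that they impose in their Lemma~3.17. Their Theorem~3.4 concludes that
\begin{equation}\label{MF}
\E[u_0(\lambda_T)\,|\,\Fcal_t]=u_{T-t}(\lambda_t),\qquad 0\le t\le T,
\end{equation}
under the hypotheses
\begin{equation}\label{hyp}
N^{u_s}\text{ is a true martingale for each }s,\qquad \int_0^T\!\!\int_0^T\big|\E[L_ku_s(\lambda_r)]\big|\,ds\,dr<\infty .
\end{equation}

\section{Moment formulas}\label{sec3}

\subsection{The dual moment formula under weak moments}

Let $\Hcal_k\subseteq P_k$ be the closed linear span of $P^D_k$, of $L_kP^D_k$, and of the powers $(L_1\langle a,\fdot\rangle)^k$ for $a\in D$. It contains the domain and the range of $L_k$.

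\begin{definition}
A polynomial process has \emph{weak moments of order $k$} if $\E\int_0^t|p(\lambda_s)|\,ds<\infty$ for all $t\geq0$ and $p\in\Hcal_k$.
\end{definition}

This holds in particular if $\E\int_0^t\|\lambda_s\|^kds<\infty$ for all $t$.

\begin{theorem}\label{main}
Fix $k\ge2$ and let $(\lambda_t)_{t\geq0}$ be a polynomial process with weak moments of order $k$. Then $N^p$ is a true martingale for each $p\in\Dcal(L_k)$, and every solution of the dual ODE of degree $k$ satisfies \eqref{hyp} and \eqref{MF}.
\end{theorem}

\begin{proof}
The seminorm $p\mapsto\E\int_0^t|p(\lambda_s)|ds$ is finite on the Banach space $\Hcal_k$, and lower semicontinuous by Fatou's lemma. By Baire's theorem it is bounded:
\begin{equation}\label{bound}
\E\int_0^t|p(\lambda_s)|\,ds\le C_t\|p\|,\qquad p\in\Hcal_k .
\end{equation}

\emph{Step 1: cylindrical polynomials.} Fix $a\in D$ and write $X:=\langle a,\lambda\rangle=X_0+A+M$, where $M:=N^{\langle a,\fdot\rangle}$. Since $(L_1\langle a,\fdot\rangle)^k\in\Hcal_k$, Jensen's inequality shows that the variation of $A$ on $[0,t]$ has a finite $k$-th moment. Let $(\tau_n)$ localize both $M$ and $N^q$, where $q:=\langle a,\fdot\rangle^2\in P^D_k$. Then
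\[
\E[X_{t\wedge\tau_n}^2]\le X_0^2+\E\int_0^t|L_kq(\lambda_s)|\,ds<\infty .
\]
Thus $(M_{t\wedge\tau_n})_n$ is bounded in $L^2$, and $M$ is a true martingale. As $\langle a,\fdot\rangle^k\in\Hcal_k$, the variable $X_s$, and hence $M_s$, has a finite $k$-th moment for almost every $s$. Doob's inequality now gives $\E[\sup_{s\le t}|X_s|^k]<\infty$ for every $t$. It follows that $\sup_{s\le t}|N^p_s|$ is integrable for each $p\in P^D_k$, so that $N^p$ is a martingale.

\emph{Step 2: the closure.} Suppose that $p\in\Dcal(L_k)$, that $N^p$ is a martingale, and that $\tilde p\in\Hcal_k$ agrees with $p$ on $\Scal$. Since $|N^p|$ is a submartingale, \eqref{bound} yields
\begin{equation}\label{bound2}
\E|N^p_t|\le\int_T^{T+1}\E|N^p_s|\,ds\le C_T'\big(\|\tilde p\|+\|L_kp\|\big),\qquad t\le T.
\end{equation}
For arbitrary $p\in\Dcal(L_k)$ choose $p_n\in P^D_k$ converging to $p$ in the graph norm. Then $N^{p_n}_t\to N^p_t$ in probability by \eqref{bound}, and the sequence is Cauchy in $L^1$ by \eqref{bound2}. Hence $N^p$ is a martingale.

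\emph{Step 3: duality.} Put $v_s:=L_ku_s$. By \eqref{bound},
\begin{equation}\label{double}
\int_0^T\!\!\int_0^T\E|v_s(\lambda_r)|\,dr\,ds\le C_T\int_0^T\|v_s\|\,ds<\infty,
\end{equation}
which completes the proof of \eqref{hyp}. Moreover, \eqref{bound} and \eqref{bound2}, the latter with $\tilde p=u_0+\int_0^sv_rdr$, give
\begin{equation}\label{line}
\E|u_s(\lambda_r)|\le C(1+\|v_s\|),\qquad s,r\le T.
\end{equation}
We conclude with the argument behind \cite[Lemma~4.4.10]{EK}. Fix $t<T$ and $G\in\Fcal_t$, and set
\[
f(s,r):=\E[u_s(\lambda_{t+r})1_G],\qquad g(s,r):=\E[v_s(\lambda_{t+r})1_G].
\]
By Step 2, $f(s,r)-f(s,0)=\int_0^rg(s,r')dr'$ for every $s$. By \eqref{double}, for almost every $r$ we have $f(s,r)-f(0,r)=\int_0^sg(s',r)ds'$ for all $s$. For $\theta\le T-t$ we integrate $g$ over the triangle $\{s,r\geq0,\ s+r\le\theta\}$ in both orders and find
\[
\int_0^\theta\big(f(s,\theta-s)-f(s,0)\big)ds=\int_0^\theta\big(f(\theta-r,r)-f(0,r)\big)dr .
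\]
Each of the four terms is integrable by \eqref{line}, and the two antidiagonal terms cancel. As $G$ is arbitrary,
\[
\int_0^\theta u_s(\lambda_t)\,ds=\int_0^\theta\E[u_0(\lambda_{t+r})\,|\,\Fcal_t]\,dr\qquad\text{a.s.}
\]
The left integrand is pathwise continuous. The right one is continuous in $L^1$, because $N^{u_0}$ is a martingale. Differentiating from the left at $\theta=T-t$ proves \eqref{MF}.
\end{proof}

The theorem also strengthens the bidual formula \cite[Theorem~3.8]{CS}. Its test functions are those $p\in\Dcal(L_k)$ for which $N^p$ is a true martingale, and under weak moments these exhaust $\Dcal(L_k)$. The restriction $k\geq2$ is sharp.

\begin{example}
Let $B=\R^2$, $\Scal=\{(x,x^2):x>0\}$, let $D$ be spanned by the first coordinate, and set $Lp=\frac12y_2^2\,\partial_{11}p$. If $Y$ is the reciprocal of a three-dimensional Bessel process, then $(Y,Y^2)$ is a polynomial process. Here $L_1=0$ and $\Hcal_1$ is spanned by $1$ and $y_1$, so weak moments of order one exist. The constant map $u_s=y_1$ solves the dual ODE, but $Y$ is the classical strict local martingale with $\E[Y_t]<Y_0$ for $t>0$.
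\end{example}

\subsection{Necessary and sufficient conditions}

For a single initial value $u_0$, hypothesis \eqref{hyp} may hold without weak moments. If the formula is wanted for all initial values, weak moments are the exact condition. To state this, consider the following assumption.
\begin{itemize}
\item[(W)] For each $k\geq1$, the operator $L_k$ generates a strongly continuous semigroup $(U^k_t)_{t\geq0}$ on $\Acal_k$.
\end{itemize}
Under (W) we have $\Hcal_k=\Acal_k$. We then say that $\lambda$ \emph{satisfies the moment formula} if, for all $k\geq2$, $p\in\Acal_k$ and $t\le T$, the variable $p(\lambda_T)$ is integrable and
\[
\E[p(\lambda_T)\,|\,\Fcal_t]=U^k_{T-t}p(\lambda_t).
\]

\begin{corollary}\label{iff}
Assume (W). A polynomial process satisfies the moment formula if and only if it has weak moments of all orders.
\end{corollary}

\begin{proof}
If the formula holds and $p\in\Acal_k$, then $\E[p(\lambda_t)^2]=U_t^{2k}(p^2)(y_0)$ is locally bounded in $t$. Conversely, Theorem~\ref{main} gives the formula for $p\in P^D_k$. Applied to $p^2$, it also gives $\E[p(\lambda_T)^2]\le C\|p\|^2$. We can therefore pass to $p\in\Acal_k$, with convergence in $L^2$ on the left and pointwise convergence on the right.
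\end{proof}

To turn this into a condition on $L$, the martingale problem has to extend to $\Dcal(L_k)$. A local assumption ensures this.

\begin{definition}
A polynomial process is \emph{regular} if for each $k$ there are stopping times $\tau_n\uparrow\infty$ such that each $\sup_{t\le\tau_n}\|\lambda_t\|^k$ is dominated by an integrable random variable.
\end{definition}

This is automatic if $\|\lambda\|$ is adapted and continuous, or c\`adl\`ag with bounded jumps. For a regular process, approximation in the graph norm shows that $N^p_{\cdot\wedge\tau_n}$ is a c\`adl\`ag martingale for all $p\in\Dcal(L_k)$.

\begin{theorem}\label{pos}
Assume (W) and consider the condition
\begin{equation}\label{square}
U^{2k}_t(p^2)\ge0\quad\text{on }\Scal,\qquad\text{for all }k\geq1,\ t\ge0,\ p\in\Acal_k .
\end{equation}
If \eqref{square} holds, every regular polynomial process satisfies the moment formula. Conversely, if from each point of $\Scal$ there starts a polynomial process satisfying the moment formula, then \eqref{square} holds.
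\end{theorem}

\begin{proof}
For $p\in\Acal_k$ and large $\mu$ put $q:=\int_0^\infty e^{-\mu t}U^{2k}_t(p^2)dt$. Then $q\in\Dcal(L_{2k})$, $\mu q-L_{2k}q=p^2$, and $q\geq0$ on $\Scal$. By integration by parts,
\[
e^{-\mu t}q(\lambda_t)+\int_0^te^{-\mu s}p(\lambda_s)^2ds
\]
is a nonnegative local martingale, so its expectation is at most $q(y_0)$. Hence weak moments of all orders exist and Corollary~\ref{iff} applies. For the converse note that $U_t^{2k}(p^2)(y_0)=\E[p(\lambda_t)^2]$.
\end{proof}

\subsection{A practical condition}

On an infinite dimensional Hilbert space the natural Lyapunov function $\|y\|^2$ does not belong to $\Acal_2$, so $L$ cannot be applied to it. The next result only needs an approximation from below, and it does not assume positivity of the semigroup.

\begin{theorem}\label{contr}
Fix $k\ge2$ and suppose that $L_k$ generates a strongly continuous semigroup $(U_t)_{t\geq0}$ on $\Acal_k$. Let $\Scal\subseteq\Ccal\subseteq B$, and let $q_n\in\Acal_k$ satisfy $0\le q_n\uparrow W$ on $\Ccal$, where $W$ is bounded above and below by positive multiples of $(1+\|y\|)^k$. Assume that for some $\omega\geq0$, all $t\geq0$ and all $p\in\Acal_k$,
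\begin{equation}\label{qc}
|p|\le W\text{ on }\Ccal\qquad\Longrightarrow\qquad|U_tp|\le e^{\omega t}W\text{ on }\Scal .
\end{equation}
Then every regular polynomial process satisfies $\E[W(\lambda_t)]\le e^{\omega t}W(y_0)$. In particular, the conclusions of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
Set $q_n^\e:=\e^{-1}\int_0^\e U_sq_n\,ds\in\Dcal(L_k)$. For $m\le n$ we have $|2q_m-q_n|\le W$ on $\Ccal$. Applying \eqref{qc} to this polynomial and to $q_n$, we get on $\Scal$
\[
2q^\e_m-e^{\omega\e}W\le q_n^\e\le e^{\omega\e}W,\qquad L_kq^\e_n=\frac{U_\e q_n-q_n}\e\le\frac{e^{\omega\e}W-q_n}{\e}.
\]
Let $\tau$ be one of the stopping times from the definition of regularity. Since $N^{q_n^\e}_{\cdot\wedge\tau}$ is a martingale,
\[
\E\big[(2q_m^\e-e^{\omega\e}W)(\lambda_{t\wedge\tau})\big]\le e^{\omega\e}W(y_0)+\E\int_0^{t\wedge\tau}\frac{e^{\omega\e}W-q_n}{\e}(\lambda_s)\,ds .
\]
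We let first $n\to\infty$, then $\e\to0$, so that $q_m^\e\to q_m$ in norm, and finally $m\to\infty$. Dominated convergence applies each time and gives
\[
\E[W(\lambda_{t\wedge\tau})]\le W(y_0)+\omega\int_0^t\E[W(\lambda_{s\wedge\tau})]\,ds .
\]
The claim follows from the lemmas of Gronwall and Fatou.
\end{proof}

\section{Examples and applications}\label{sec4}

From now on we use the projective crossnorm.

\subsection{Hilbert space and measure-valued settings}

Let $B$ be a separable Hilbert space, $D$ a dense subspace and $k$ even. Choose an orthonormal basis $(a_i)$ in $D$, and take $\Ccal=B$ and $q_n=(1+\sum_{i\le n}\langle a_i,y\rangle^2)^{k/2}$. Then $W=(1+\|y\|^2)^{k/2}$.

Alternatively, let $B$ be the space of finite signed measures on a locally compact Polish space $E$, let $\Ccal\supseteq\Scal$ be the cone of nonnegative measures, and let $D$ be dense in $C_0(E)$. Take $q_n=(1+\langle f_n,y\rangle)^k$ with $0\le f_n\uparrow1$ in $C_0(E)$. Then $W=(1+y(E))^k$. In contrast to \cite{CGPS}, the constant function need not lie in $D$.

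In both cases $\sup_\Ccal|p|/W$ is an equivalent norm on $\Acal_k$, by polarization. Theorem~\ref{contr} thus applies whenever $L_k$ generates a quasi-contractive semigroup for this norm. This includes all bounded operators $L_k$ on $\Acal_k$.

\subsection{Bounded operators of L\'evy type}

Let $B$ be arbitrary and consider
\begin{equation}\label{levy}
Lp(y)=\sum_{l\ge1}\frac1{l!}\langle\partial^lp(y),\kappa_l(y)\rangle,
\end{equation}
where $\kappa_l$ is a continuous polynomial on $B$, of degree at most $l$, with values in the completed $l$-fold projective tensor power of $B$. Then $L$ is a bounded operator on each $P_k$, and we take it as its own dual operator. Assumption (W) holds, with $U_t^k=e^{tL}$, as soon as $LP^D_k\subseteq\Acal_k$ for all $k$. Let $L^y$ be the operator with the constant coefficients $\kappa_l(y)$.

\begin{proposition}\label{free}
Assume (W). Suppose that for every $y\in B$ the operator $L^y$ generates a $B$-valued L\'evy process $X^y$, in the sense that $\E[p(z+X^y_h)]=e^{hL^y}p(z)$ for all $p\in P$, $z\in B$ and $h\geq0$. Then every regular polynomial process satisfies the moment formula.
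\end{proposition}

\begin{proof}
For $p\in P_k$ set
\[
Q_hp(y):=\E[p(y+X^y_h)]=\sum_{n=0}^k\frac{h^n}{n!}\big((L^y)^np\big)(y).
\]
The expression $((L^y)^np)(y)$ is a finite linear combination of the terms
\[
\langle\partial^{l_1+\dots+l_n}p(y),\kappa_{l_1}(y)\otimes\dots\otimes\kappa_{l_n}(y)\rangle,
\]
and therefore defines a bounded operator on $P_k$. Hence $Q_h=I+hL+O(h^2)$ and $Q_{t/n}^n\to e^{tL}$ in operator norm. Each $Q_h$ preserves nonnegativity on $B$, so $e^{tL}$ does too, and Theorem~\ref{pos} applies.
\end{proof}

\subsection{Failure of the formula for a bounded generator}

If the coefficients in \eqref{levy} are those of a L\'evy process only for $y\in\Scal$, the conclusion can fail.

\begin{theorem}\label{counter}
Let $B=\ell^1\oplus c_0$ and $D=B^*$. There are a closed convex cone $\Scal$ with $\Scal-\Scal=B$, an operator $L$ of the form \eqref{levy} satisfying (W), a linear polynomial $p$ with $L^2p=0$, and a regular $\Scal$-valued polynomial process $(\lambda_t)_{t\geq0}$ with the following properties.
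\begin{enumerate}
\item The paths start at $0$, are c\`adl\`ag in norm, and have finitely many jumps on bounded intervals.
\item $N^q$ is a local martingale for every $q\in P$.
\item Almost surely, $\frac14e^{-1/t}\le p(\lambda_t)\le\frac34e^{-1/t}$ for all $t>0$.
\end{enumerate}
In particular, $\E[p(\lambda_t)]>0=e^{tL}p(\lambda_0)$ for all $t>0$.
\end{theorem}

The process is constructed in Appendix~\ref{appB}. Here we define the operator, using the following ingredients from Appendix~\ref{appA}.
\begin{itemize}
\item Probability measures $\pi_a$, $a\in[-1,1]$, with mean $-a$, whose moments $\mu_l$ of order $l\geq2$ do not depend on $a$.
\item The functions $\phi_j(t):=2^{-j}e^{-1/(jt)}1_{\{t>0\}}$ and constants $K_j=Kj^8\geq1$ with $|\phi_j''|\le\frac12K_j\phi_{j+1}$.
\end{itemize}
Fix a $C^2$ function $\chi:\R_+\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, and set $C_\chi:=\|\chi''\|_\infty+2\|\chi'\|_\infty$. For $m\geq1$ choose $\Delta_m,\gamma_m\geq1$, then $\beta_m$, and then an integer $n_m$, such that
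\begin{equation}\label{par}
\begin{aligned}
&\Delta_m2^{-m}\phi_1(1/m)\ge C_\chi m^2, &&\exp\Big(-\gamma_m2^{-m}\int_0^{1/m}\phi_1(t)\,dt\Big)\le2^{-m},\\
&\beta_m=2^m\Delta_m^m, &&n_m\ge2^m\gamma_m\beta_m^m .
\end{aligned}
\end{equation}
Set also $n_0:=0$.

\paragraph{State space}
A \emph{tower} of generation $m\geq0$ is a pair $(m,i)$ with $0\le i\le n_m$. Its \emph{channels} are the triples $c=(m,i,j)$, $j\geq1$, and we write $c^+:=(m,i,j+1)$ and $K_c:=K_j$. The $\ell^1$ part of $y\in B$ consists of two coordinates $r_c,s_c$ for each channel. The $c_0$ part consists of \emph{markers} $b_{m,i}$, where $m\geq1$ and $1\le i\le n_m$. The corresponding unit vectors are $\mathbf r_c,\mathbf s_c,\mathbf b_{m,i}$, and the norm on $B$ is the sum of the two norms. Let $\Scal$ be the cone on which all $r_c$ and $b_{m,i}$ are nonnegative.

Fix sets of channels $F_m$, $m\geq1$, with $|F_m|\le m$, such that every nonempty finite set of channels occurs infinitely often. Finally, define
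\[
h_m(y):=\frac1{\beta_m}\sum_{i=1}^{n_m}r_{(m,i,1)}b_{m,i},\qquad\text{so that}\qquad|h_m(y)|\le\frac{\|y\|^2}{\beta_m}.
\]

\paragraph{The operator}
We want $\dot r_c=s_c$ and three kinds of jumps, where $\xi$ has one of the laws $\pi_a$.
\begin{enumerate}[label=(J\arabic*)]
\item For each $c$, the coordinate $s_c$ jumps by $\xi/K_c$ at rate $K_c^2r_{c^+}$.
\item For each $m$ and $c\in F_m$, the coordinate $s_c$ jumps by $\Delta_m\xi$ at rate $h_m$.
\item Each marker $b_{m,i}$ jumps by $\beta_m$ at rate $\gamma_mr_{(m,0,1)}/n_m$.
\end{enumerate}
The jumps (J1) and (J2) are compensated. Whatever the values of $a$, this leads to \eqref{levy} with
\begin{align*}
\kappa_1(y)&=\sum_cs_c\mathbf r_c+\sum_m\frac{\gamma_m\beta_m}{n_m}r_{(m,0,1)}\sum_i\mathbf b_{m,i},\\
\kappa_l(y)&=\mu_l\sum_cK_c^{2-l}r_{c^+}\mathbf s_c^{\otimes l}+\mu_l\sum_m\Delta_m^lh_m(y)\sum_{c\in F_m}\mathbf s_c^{\otimes l}+\sum_m\frac{\gamma_m\beta_m^l}{n_m}r_{(m,0,1)}\sum_i\mathbf b_{m,i}^{\otimes l},\quad l\ge2 .
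\end{align*}
These are continuous polynomials of degree at most $l$. Indeed, the first sums define bounded linear maps on $\ell^1$. The others converge in norm, because $\|\sum_i\mathbf b_{m,i}^{\otimes l}\|\le1$ by Lemma~\ref{diag}, and because \eqref{par} gives
\[
\sum_m\frac{m\Delta_m^l}{\beta_m}<\infty,\qquad\sum_m\frac{\gamma_m\beta_m^l}{n_m}<\infty\qquad\text{for each }l.
\]
Each $h_m$ is cylindrical, so $LP^D_k\subseteq\Acal_k$ and (W) holds. For $p:=r_{(0,0,1)}$ we have $Lp=s_{(0,0,1)}$ and $L^2p=0$. Thus $e^{tL}p=r_{(0,0,1)}+ts_{(0,0,1)}$, which vanishes at $0$.

\begin{remark}
In the absence of jumps, a tower can leave the origin along the flat functions $\phi_j$, much like the null solution of the heat equation in \cite{T}. A jump threatens to make some rate negative. It is repaired by a new tower, which acts as a doubling strategy. Such repairs must be arbitrarily strong although $L$ is bounded, and the markers make this possible. A large marker makes $h_m$ effective despite its small norm, and creating one at a random position in $c_0$ contributes almost nothing to $\kappa_l$. The freedom to choose $a$ comes from an indeterminate moment problem, in the tradition of Stieltjes.
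\end{remark}

\begin{remark}
Since $\kappa_l(0)=0$ for all $l$, the constant path $0$ is a second solution, so $L$ does not determine first moments. Moreover, $Lp(\lambda)$ is a strict local martingale, since otherwise $\E[p(\lambda_t)]=\int_0^t\E[Lp(\lambda_s)]ds=0$. Hence $D=B^*$ does not imply the true martingale property, contrary to a comment preceding Theorem~3.4 in the arXiv version of \cite{CS}.
\end{remark}

We leave two questions open: whether Theorem~\ref{counter} has an analogue with continuous paths, and whether \eqref{qc} can be omitted on Hilbert spaces.

\appendix

\section{Auxiliary results}\label{appA}

\begin{lemma}
There are probability measures $\pi_a\le2\pi_0$, $a\in[-1,1]$, on $\R$ with finite moments, such that $\pi_a$ has mean $-a$ and its moments of order $l\ge2$ do not depend on $a$.
\end{lemma}
\begin{proof}
Let $g$ be a real odd Schwartz function whose Fourier transform is linear and not identically zero near the origin. Then $\int\xi^lg(\xi)d\xi$ vanishes exactly when $l\ne1$. After a dilation and a scalar multiplication, $\int|g|=1$ and $\int\xi g(\xi)d\xi=-1$. Take $\pi_a(d\xi)=(|g(\xi)|+ag(\xi))d\xi$.
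\end{proof}

\begin{lemma}\label{prof}
The functions $\phi_j$ are smooth and nondecreasing, with $\phi_j\le2^{-j}$ and $\phi_j'\le j2^{-j}$. There is $K\geq1$ such that $|\phi_j''|\le\frac12Kj^8\phi_{j+1}$ for all $j\geq1$.
\end{lemma}
\begin{proof}
With $x=1/(jt)$ we have $\phi_j'(t)=j2^{-j}x^2e^{-x}\le j2^{-j}$. Furthermore,
\[
\frac{|\phi_j''(t)|}{\phi_{j+1}(t)}\le2(t^{-4}+2t^{-3})\exp\Big(-\frac1{j(j+1)t}\Big),
\]
and the supremum of the right-hand side over $t>0$ is $O(j^8)$.
\end{proof}

The last lemma is a standard averaging argument, see e.g.~\cite{R}.

\begin{lemma}\label{diag}
For distinct unit vectors $\mathbf b_1,\dots,\mathbf b_n$ of the standard basis of $c_0$, the projective norm of $\sum_i\mathbf b_i^{\otimes l}$ is at most $1$.
\end{lemma}
\begin{proof}
Let $\e_i^1,\dots,\e_i^{l-1}$, $i\le n$, be independent uniform signs, and set $\e^l_i:=\e_i^1\cdots\e_i^{l-1}$. Then $\sum_i\mathbf b_i^{\otimes l}$ is the expectation of $(\sum_i\e^1_i\mathbf b_i)\otimes\dots\otimes(\sum_i\e^l_i\mathbf b_i)$, and each factor has norm one.
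\end{proof}

\section{Proof of Theorem~\ref{counter}}\label{appB}

The operator has been defined above, so it remains to construct the process.

\paragraph{Dynamics}
The process starts at $0$ and jumps according to (J1)--(J3). The laws of $\xi$ in (J1) and (J2) are $\pi_{a_c}$ and $\pi_{a_{c,m}}$, for predictable controls $a_c,a_{c,m}\in[-1,1]$. Between jumps the markers are constant and
\begin{equation}\label{flow}
\dot r_c=s_c,\qquad\dot s_c=a_cK_cr_{c^+}+\sum_{m\colon c\in F_m}a_{c,m}\Delta_mh_m .
\end{equation}
The right-hand side of the second equation is exactly the compensation of (J1) and (J2).

Each tower $(m,i)$ will be \emph{activated} at a stopping time $\sigma_{m,i}\le\infty$, with $\sigma_{0,0}=0$. For $c=(m,i,j)$ define the target and the error
\[
\rho_c(t):=2^{-m}\phi_j(t-\sigma_{m,i}),\qquad e_c:=r_c-\rho_c .
\]
Thus $\rho_c=0$ up to activation and $\rho_c>0$ afterwards. We call $c$ \emph{damaged} if $(e_c,\dot e_c)\ne(0,0)$, where $\dot e_c=s_c-\dot\rho_c$. We shall maintain the following property:
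\begin{equation}\label{inv}
\text{finitely many channels are damaged, and each of them satisfies }|e_c|<\tfrac12\rho_c .
\end{equation}
It implies $\frac12\rho_c\le r_c\le\frac32\rho_c$ for all $c$, so the state lies in $\Scal$. We always choose $a_c:=\ddot\rho_c/(K_cr_{c^+})$, with $0/0:=0$. This lies in $[-1,1]$ by Lemma~\ref{prof}, and \eqref{flow} becomes
\[
\ddot e_c=\sum_{m\colon c\in F_m}a_{c,m}\Delta_mh_m .
\]
The controls $a_{c,m}$ are zero unless stated otherwise, in which case the errors are affine between jumps.

\paragraph{Repairs}
Each jump of type (J1) or (J2), and each \emph{time-out} as defined below, ends the current \emph{round}, if there is one. It starts a new round if the set $F$ of damaged channels is then nonempty.

Suppose that a round starts at time $\tau$, and put $\ell_c(u):=e_c(\tau)+u\dot e_c(\tau)$ for $c\in F$. Let $m\geq1$ be the smallest integer, larger than all generations used so far, such that
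\[
F_m=F,\qquad|\dot e_c(\tau)|\le m,\qquad|\ell_c(u)|<\tfrac12\rho_c(\tau)\quad\text{for all }u\in[0,3/m]\text{ and }c\in F.
\]
It exists by \eqref{inv}. We say that the round \emph{uses} generation $m$. As long as the round has not been ended, we proceed as follows.
\begin{enumerate}
\item At time $\tau$, activate the tower $(m,0)$. The markers of generation $m$ can now jump.
\item If none of them has jumped by time $\tau+1/m$, declare a time-out. Otherwise let $i_m$ be the index of the first one that jumped, and activate the tower $(m,i_m)$ at time $\tau+1/m$.
\item Choose the controls $a_{c,m}$, $c\in F$, such that $e_c(\tau+u)=\chi(mu)\ell_c(u)$. At time $\tau+3/m$ no channel is damaged, and the round ends.
\end{enumerate}
The third step is feasible. The second derivative of $\chi(mu)\ell_c(u)$ vanishes outside $[2/m,3/m]$ and is bounded by $C_\chi m^2$. On this interval $b_{m,i_m}\geq\beta_m$, and the tower $(m,i_m)$ is undamaged, since any damage would have ended the round. Hence $\Delta_mh_m\geq\Delta_m2^{-m}\phi_1(1/m)\geq C_\chi m^2$ by \eqref{par}.

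Let us check \eqref{inv}. During a round,
\[
|e_c(\tau+u)|\le|\ell_c(u)|<\tfrac12\rho_c(\tau)\le\tfrac12\rho_c(\tau+u),\qquad c\in F,
\]
and all other channels are undamaged. Between rounds no channel is damaged. A jump changes no $e_c$ and damages at most one more channel $c$, so we only need that $\rho_c>0$ at that time. For (J1) this holds because $r_{c^+}>0$. For (J2) we have $h_m>0$, so generation $m$ has been used. At that earlier time $c\in F_m$ was damaged, and hence $\rho_c$ was already positive.

Between consecutive events (jumps and time-outs) the path is deterministic and the total jump rate is locally bounded. The process can thus be constructed from one event to the next, by means of independent exponential variables, up to the time $\zeta$ at which the events accumulate.

\paragraph{No explosion}
Fix $t>0$. At most two towers per generation are activated. By \eqref{inv}, the total rate of (J1) is therefore at most
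\[
3\sum_{m\geq0}2^{-m}\sum_{j\geq1}K_j^22^{-j-1}<\infty .
\]
The total rate of (J2) is at most $\sum_mm2^{-m}b_{m,i_m}/\beta_m$, where terms with undefined $i_m$ are zero. Each marker jumps at rate at most $\gamma_m/n_m\le1$. Thus, on $[0,t\wedge\zeta)$, the supremum of $b_{m,i_m}/\beta_m$ has expectation at most $1+t$. It follows that the expected number of jumps (J1) and (J2) before $t\wedge\zeta$ is finite.

Each generation $m$ is used at most once. During its round the tower $(m,0)$ is undamaged, so its markers jump at the total rate $\gamma_m2^{-m}\phi_1(\fdot-\tau)$. By \eqref{par} this round ends in a time-out with probability at most $2^{-m}$. By the Borel--Cantelli lemma there are finitely many time-outs.

Consequently, finitely many generations are used before $t\wedge\zeta$. The total rate of (J3) is bounded by the sum of the corresponding $\gamma_m$, so finitely many of these jumps occur as well. Hence $\zeta>t$ almost surely.

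\paragraph{The martingale problem}
On a bounded interval, $\lambda$ is the sum of the target paths $(\rho_c,\dot\rho_c)_c$ of finitely many towers, of finitely many error coordinates, and of finitely many markers. By Lemma~\ref{prof} the target paths are continuously differentiable in $\ell^1$. Thus $\lambda$ is c\`adl\`ag in $B$ and piecewise $C^1$, which proves the first assertion of the theorem.

Let $\nu_t(dz)$ be the jump intensity. Let $\tau_n$ be the minimum of $n$, the first time at which $\|\lambda\|\geq n$, and the first time at which a generation $m\geq n$ is used. Then $\tau_n\uparrow\infty$. Before $\tau_n$, only generations $m<n$ contribute to (J2) and (J3). Since $\pi_a\le2\pi_0$, the quantity $\int(1+\|z\|^k)\nu_t(dz)$ is bounded on $[0,\tau_n)$ by a constant, for each $k$. Therefore $\E[\sup_{t\le\tau_n}\|\lambda_t\|^k]<\infty$, which is regularity. Moreover, for $q\in P$ the chain rule and compensation of the jumps show that
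\[
q(\lambda_t)-\int_0^t\Big(\langle\partial q(\lambda_s),\dot\lambda_s\rangle+\int\big(q(\lambda_s+z)-q(\lambda_s)\big)\nu_s(dz)\Big)ds,
\]
stopped at $\tau_n$, is a martingale. Expand $q(\lambda_s+z)$ by Taylor's formula. The first order terms of (J1) and (J2) cancel with the contribution of $\dot s_c$ in \eqref{flow}. The remaining terms do not depend on the controls and add up to $Lq(\lambda_s)$. This proves the second assertion.

Finally, the channel $c=(0,0,1)$ has the target $\rho_c(t)=\frac12e^{-1/t}$, so the third assertion follows from \eqref{inv}. \qed

\end{document}
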